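\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\VV}{\mathcal V}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\ep}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\jx}{\langle\xi\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{corl}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\begin{document}
\title[Weyl law for semi-classical resonances]{A Weyl law for the resonances of semi-classical Dirac and Schr\"odinger operators}
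\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the resonances close to the real axis for the semi-classical Dirac operator on $\R^3$ and the Schr\"odinger operator on $\R^n$, $n\ge2$. The potential is smooth, possibly of long range, and analytic outside a compact set $K$ of any shape. For every such potential, we bound the number of these resonances by the Weyl term of a set in phase space: the points which cannot reach infinity, in either time direction, without passing over $K$. When there is no magnetic field, and under a mild condition on $K$, this bound is the exact asymptotics after a random perturbation of size $O(h^\infty)$ supported in $K$. For the Schr\"odinger operator, the same Weyl law holds almost surely for a random smooth potential which does not depend on $h$.
\end{abstract}
\maketitle

\noindent{\it Keywords:} Semi-classical Dirac operator - Resonances - Weyl law - Escape function - Random potential.

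\noindent{\it Mathematics classification:} 35B34 - 35P20 - 81Q20 - 47B80.

\section{Introduction}

Semi-classical resonances can be defined by analytic distortion (Hunziker \cite{Hu}) or by the phase space method of Helffer-Sj\"ostrand \cite{HeS}. For the Schr\"odinger operator on $\R^n$, a fixed compact domain contains $O(h^{-n})$ of them (see \cite{Sj3}). Khochman \cite{Kh} proved the bound $O(h^{-3})$ for the Dirac operator. Following Bruneau-Petkov \cite{BP}, he also wrote the derivative of the spectral shift function as a sum over resonances, and he deduced a Weyl formula for that function. The remainder in this representation has the same order as the sum, so it gives no Weyl formula for the resonances themselves.

Near the real axis, upper bounds of a geometric nature are known. For globally analytic potentials, Sj\"ostrand \cite{Sj1} bounded the number of resonances in terms of the trapped set. For smooth potentials, Stefanov \cite{St} bounded it by the volume of the trapped set in boxes of height $h^N$. For compactly supported perturbations at high energy, Sj\"ostrand-Zworski \cite{SZ} obtained a bound in thin sectors which involves the convex hull of the perturbation. Lower bounds of order $h^{-n}$ near some special energies, without a sharp constant, are due to Sj\"ostrand \cite{Sj2} and, for the Dirac operator, to Kungsman-Melgaard \cite{KM}.

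Asymptotic formulae are much rarer. They are available for a well in an island \cite{HeS,NSZ}. At high energy they hold in dimension one and for certain radial potentials (Zworski \cite{Zw1,Zw2}), and for generic potentials supported in a ball (see \cite{Ch,DV,Cu}). The work closest to ours is Sj\"ostrand's memoir \cite{Sj5}. It treats a Schr\"odinger operator whose potential is supported in a smooth strictly convex set, with a small $h$-dependent random perturbation which vanishes to finite order at the boundary. With high probability, the resonances in $[a,b]-i[0,ch^{2/3}]$ are then counted by the Dirichlet eigenvalues of the convex set. The proof uses the resonance free region of the exterior Dirichlet problem, and the case of a $C_0^\infty$ profile is left as a question there. We know of no published Weyl law which allows a non-convex support or a long range tail, and of no counterpart of \cite{Sj5} for the Dirac operator.

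In this work we identify the phase space volume which counts the resonances near the real axis in the general setting of analytic distortion. It is the volume of the trajectories which are trapped, together with those which join two points where the potential may fail to be analytic. In Section \ref{secupper} we show that it gives an upper bound for every potential. In Section \ref{seclower} we prove a matching lower bound, provided that the continued cut-off resolvent is not too large. In Section \ref{secrandom} we verify this condition for random potentials and deduce the Weyl law. The weighted estimates needed for the upper bound are proved in Appendix A.

The use of a small random perturbation to obtain Weyl asymptotics for a non-selfadjoint problem goes back to Hager and Hager-Sj\"ostrand \cite{HaS}. From Sj\"ostrand \cite{Sj4} we take the idea of building a good potential out of Dirac masses by means of a symmetry, and then passing to most potentials by complex analysis. Our lower bound involves no reference problem and no parametrix below the real axis. It comes from a subharmonic function whose mass is computed in the physical half-plane by Egorov's theorem.

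\section{Statement of the results}

We consider two selfadjoint operators $H$ of order $k$ on $L^2(\R^n;\C^d)$. The first is the Dirac operator
\[
H=\alpha\cdot(hD_x-A(x))+m\beta+\begin{pmatrix}v_+(x)I_2&0\\0&v_-(x)I_2\end{pmatrix},\qquad n=3,\ d=4,\ k=1,
\]
where $m>0$, $D_x=-i\p_x$, and $\alpha_j,\beta$ are the Dirac matrices in the standard representation. We suppose that $|v_+-v_-|<2m$. The symbol $P(x,\xi)$ of $H$ then has two smooth eigenvalues
\[
p_\pm=\pm\Big(|\xi-A|^2+\big(m+\tfrac{v_+-v_-}2\big)^2\Big)^{1/2}+\tfrac{v_++v_-}2
\]
of multiplicity $\mu=2$, and we put $E_*=m$. The second is the Schr\"odinger operator
\[
H=-h^2\Delta+v(x),\qquad n\ge2,\ d=1,\ k=2,
\]
for which $P=p=\xi^2+v$, $\mu=1$ and $E_*=0$. Given a compact set $K\subset\R^n$, we assume:

\medskip
\noindent${\bf(A_V)}$: \emph{The coefficients $A,v_\pm$ (resp. $v$) are real and smooth on $\R^n$, and analytic on $\R^n\setminus K$. They extend holomorphically to a sector $\{|\im x|<\epsilon|\re x|,\ |\re x|>R_0\}$, and tend to $0$ at infinity in this sector.}
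\medskip

Let $W$ be a bounded Hermitian matrix-valued function supported in $K$. The set $\Res(H+W)$ of resonances, repeated according to algebraic multiplicity, is defined in Section \ref{secdist}. For a compact interval $I\subset\,]E_*,+\infty[$ and small $\delta>0$, we put
\[
N(H+W;I,\delta)=\#\{z\in\Res(H+W);\ \re z\in I,\ \im z\ge-\delta\}.
\]

\begin{defi}
Let $p$ be an eigenvalue of $P$ and $\Phi^t$ its Hamilton flow. We denote by $\KK_p$ the set of $\rho\in\R^{2n}$ such that each of the two half-trajectories $\{\Phi^t\rho;\ \pm t\ge0\}$ is bounded or meets $K\times\R^n$. When $K$ is the closure of an open set $\OO$, we denote by $\KK_p^\circ$ the set of $\rho$ such that both half-trajectories meet $\OO\times\R^n$. Summing over the distinct eigenvalues, we put
\[
\VV(I)=\mu\sum_p\vol\big(\KK_p\cap p^{-1}(I)\big),\qquad \VV^\circ(I)=\mu\sum_p\vol\big(\KK^\circ_p\cap p^{-1}(I)\big).
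\]
\end{defi}

\begin{thm}\label{thmupper}{\bf(Upper bound)}
Assume ${\bf(A_V)}$. For every $\ep>0$ there are $\delta_0,h_0>0$ such that, for $0<h\le h_0$ and $\|W\|_\infty\le\delta_0$,
\[
(2\pi h)^nN(H+W;I,\delta_0)\le\VV(I)+\ep .
\]
\end{thm}

For $K=\emptyset$ this is a bound by the volume of the trapped set. For a potential supported in $K$, the set $\KK_p$ contains, apart from $K\times\R^n$, only the straight segments which join two points of $K$. Its volume can be much smaller than the one attached to the convex hull of $K$.

From now on $K=\overline\OO$, where $\OO$ is a bounded open set.

\begin{prop}\label{propvol}
Assume that $\OO$ has smooth boundary, and that the bounded trajectories with energy in $I$ which never meet $\OO\times\R^n$ form a set of measure zero. Then $\VV^\circ(I)=\VV(I)$.
\end{prop}

We now describe the random potentials. Choose $0\le\chi_0\in C_0^\infty(\R^n)$ with $\OO=\{\chi_0>0\}$, and put $\chi=\exp(-1/\chi_0)\in C_0^\infty(\R^n)$. Fix $R>0$ with $K\subset\,]-\pi R,\pi R[^n$. Let $w_1,w_2,\dots$ be the products of the functions $\cos(l\cdot x/R)$, $\sin(l\cdot x/R)$, $l\in\mathbb Z^n$, with the elements of a basis of the Hermitian $d\times d$ matrices, listed by increasing $|l|_\infty$. Let $M=M(h)$ be the number of those with $|l|_\infty\le h^{-\nu}$, where $\nu$ is a fixed number, large enough in terms of $n$. Let $\om_1,\om_2,\dots$ be independent and uniformly distributed in $[-1,1]$. We put
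\[
W_\om=e^{-1/\sqrt h}\,\chi^2\sum_{j\le M}\om_jw_j .
\]
This potential and all its derivatives are $O(h^\infty)$. Our main result is the following.

\begin{thm}\label{thmweyl}{\bf(Weyl law)}
Assume ${\bf(A_V)}$ with $K=\overline\OO$, and $A=0$ in the Dirac case. For every $\ep>0$ there is $\delta_0>0$ such that, for each fixed $\delta\in\,]0,\delta_0]$, we have with probability $1-O(h^\infty)$
\[
\VV^\circ(I)-\ep\le(2\pi h)^nN(H+W_\om;I,\delta)\le\VV(I)+\ep .
\]
In particular, under the assumptions of Proposition \ref{propvol}, $(2\pi h)^nN(H+W_\om;I,\delta)$ is within $\ep$ of $\VV(I)$.
\end{thm}

\begin{rem}
Suppose that $\OO$ is convex and that the potential vanishes outside $\OO$. At energies above $E_*$ we then have $\KK_p=\overline\OO\times\R^n$ and $\KK_p^\circ=\OO\times\R^n$, so $\VV^\circ=\VV$ with no further assumption. For the Dirac operator,
\[
(2\pi)^{-3}\VV([a,b])=w(b)-w(a)+\frac{|\OO|}{3\pi^2}\Big((b^2-m^2)^{3/2}-(a^2-m^2)^{3/2}\Big),
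\]
where $w(\lambda)h^{-3}$ is the leading term of the spectral shift function in \cite[Theorem 3]{Kh}. Thus the bound $O(h^{-3})$ of \cite{Kh} is attained near every energy above $m$, trapping or not.
\end{rem}

For the Schr\"odinger operator the perturbation need not depend on $h$. Let
\[
v_\om=v+\chi^2\sum_{j\ge1}e^{-(\log j)^2}\om_jw_j,\qquad H_\om=-h^2\Delta+v_\om .
\]
The potential $v_\om$ is smooth and satisfies ${\bf(A_V)}$. We denote its volumes by $\VV_\om,\VV_\om^\circ$. The assumptions of Proposition \ref{propvol} do not depend on $\om$.

\begin{thm}\label{thmfixed}{\bf(Weyl law for a fixed potential)}
Assume ${\bf(A_V)}$ with $K=\overline\OO$. Let $h$ tend to $0$ along a sequence $(h_i)$ such that $\sum h_i^q<\infty$ for some $q>0$, for instance $h_i=1/i$. Almost surely, for every compact interval $I\subset\,]0,+\infty[$,
\[
\VV^\circ_\om(I)\le\lim_{\delta\to0}\liminf_{h\to0}\,(2\pi h)^nN(H_\om;I,\delta)\le\lim_{\delta\to0}\limsup_{h\to0}\,(2\pi h)^nN(H_\om;I,\delta)\le\VV_\om(I).
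\]
Under the assumptions of Proposition \ref{propvol}, the four quantities are equal.
\end{thm}

\begin{rem}
At a non-trapping energy, $H_\om$ has no resonances with $\im z\ge-Ch\log(1/h)$ (Martinez \cite{Ma2}). The resonances counted in Theorem \ref{thmfixed} then lie below every logarithmic region.
\end{rem}

\begin{rem}
Unlike \cite{Sj5}, we give no rate for the remainder. Theorem \ref{thmupper} and the criterion of Section \ref{seclower} allow a magnetic field. The estimates of Section \ref{secrandom} use time reversal symmetry. For this reason we prove neither Theorem \ref{thmweyl} for $A\ne0$ nor Theorem \ref{thmfixed} for the Dirac operator.
\end{rem}

\section{Distortion and classical dynamics}\label{secdist}

In this section we define the resonances and collect some rough bounds. We use the $h$-pseudo-differential and functional calculus of \cite{DS}. We write $\Op$ for the Weyl quantization, $\{f,g\}=\p_\xi f\cdot\p_xg-\p_xf\cdot\p_\xi g$, and $s_j(\cdot)$ for singular values. The $j$-th exterior power of an operator satisfies $\|\wedge^jX\|=s_1(X)\cdots s_j(X)$.

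Our statements are local in the energy. We therefore fix open intervals $J\Subset J_0\Subset\,]E_*,+\infty[$, so short that $p_+^{-1}(\overline{J_0})$ and $p_-^{-1}(\overline{J_0})$ are disjoint. We denote by $p$ the eigenvalue of $P$ which lies in $J_0$, where there is one, and by $\pi_p$ its eigenprojection. We drop the index $p$ from $\KK_p,\KK_p^\circ$. For a scalar function $G$,
\begin{equation}\label{eqproj}
\pi_p\{P,G\}\pi_p=\{p,G\}\pi_p .
\end{equation}

By the Cauchy inequalities, the derivatives of order $j$ of the coefficients are $o(|x|^{-j})$. Hence there are $c_0>0$ and $R_1>R_0$ such that $K\subset B(0,R_1)$ and
\begin{equation}\label{eqinfty}
\{p,x\cdot\xi\}\ge4c_0,\qquad\{p,\{p,|x|^2\}\}\ge c_0\qquad\text{on }p^{-1}(J_0)\cap\{|x|\ge R_1\}.
\end{equation}
By the second inequality, an unbounded half-trajectory tends to infinity, and so do all nearby ones, uniformly. It also follows that $\KK\cap p^{-1}(\overline J)$ is a compact subset of $\{|x|<R_1\}$.

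\begin{proof}[\bf Proof of Proposition \ref{propvol}]
Let $\rho\in\KK\setminus\KK^\circ$. We may suppose that $\rho\notin\p\OO\times\R^n$ and that its forward trajectory misses $\OO\times\R^n$. If this trajectory meets $\p\OO\times\R^n$, it does so tangentially. Then $\rho$ is a critical value of the map $(t,\sigma)\mapsto\Phi^t\sigma$ on $\R\times(\p\OO\times\R^n)$, and these values form a null set by Sard's theorem. Otherwise the forward trajectory is bounded. By Poincar\'e's theorem almost every such $\rho$ is recurrent. Its whole trajectory then lies in the closure of the forward one, so it is bounded and misses $\OO\times\R^n$. By assumption these points form a null set.
\end{proof}

We call $g\in C^\infty(\R^n;\R^n)$ \emph{admissible} if $g=0$ near $K$ and $g(x)=x$ for large $|x|$. For small $\te>0$, let $H_\te$ be obtained from $H$ by the distortion $x\mapsto x+i\te g(x)$. Its principal symbol is
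\begin{equation}\label{eqsymb}
P_\te=P\big(x+i\te g,(1+i\te\,{}^tg')^{-1}\xi\big)=P-i\te\{P,g\cdot\xi\}+O(\te^2\jx^k).
\end{equation}
We use the basic theorem on distortions (see \cite{Hu}, and \cite[Theorem 4]{Kh} for the Dirac operator; the proof needs analyticity only near $\supp g$). The spectrum of $H_\te+W$ in
\[
\Omega=J+i\,]-c_0\te,1[
\]
is discrete and lies in $\{\im z\le0\}$. It consists of the poles of the continued matrix elements of $(H+W-z)^{-1}$ on a dense set of entire vectors. Hence these eigenvalues and their algebraic multiplicities do not depend on $g$ and $\te$. They are the resonances.

We fix an admissible $g_0$ with $g_0=0$ for $|x|\le R_1$ and $g_0(x)=x$ for $|x|\ge2R_1$. Except in Section \ref{secupper}, we take $g=g_0$, fix a small $\te$, and put $R_W(z)=(H_\te+W-z)^{-1}$. Then $\chi R_W(z)\chi$ is the meromorphic continuation of $\chi(H+W-z)^{-1}\chi$ from $\im z>0$. The next lemma is a variant of the construction in \cite{Sj3} and \cite[Section 5]{Kh}.

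\begin{lem}\label{lemdet}
For small $h$ and $\|W\|_\infty$, there is a holomorphic function $D_W$ on $\Omega$ whose zeros are the resonances of $H+W$, with multiplicity. There is $C$ such that $B_W=Ch^{-n}-\log|D_W|$ satisfies
\begin{equation}\label{eqapriori}
\|\wedge^jR_W(z)\|\le C^je^{B_W(z)}\quad(j\ge0),\qquad\|B_W\|_{L^2(\Omega')}=O(h^{-n})\quad(\Omega'\Subset\Omega).
\end{equation}
All this is uniform if the potential varies on $K$ within a bounded subset of $C^\infty$.
\end{lem}

\begin{proof}[\bf Proof]
Choose $0\le\kappa\in C_0^\infty(\R^{2n})$ with $\{p,g_0\cdot\xi\}+\kappa\ge4c_0$ on $p^{-1}(J_0)$. For $z\in\Omega$ and small $\te$, the symbol $P_\te-i\te\kappa-z$ is elliptic. Outside $p^{-1}(J_0)$ this follows from \eqref{eqsymb}. On $p^{-1}(J_0)$, its Schur complement on the range of $\pi_p$ is $p-z-i\te(\{p,g_0\cdot\xi\}+\kappa)+O(\te^2)$, which is invertible.

Put $Q_0=i\te\Op(\kappa)$. Then $\widehat R=(H_\te-Q_0+W-z)^{-1}=O(1)$ on $\Omega$, and $\|Q_0\|_{\tr}=O(h^{-n})$. We have $R_W=\widehat R(1+Q_0\widehat R)^{-1}$, and we define $D_W=\det(1+Q_0\widehat R)$. The first estimate follows from the inequality $|\det(1+X)|\,\|\wedge^j(1+X)^{-1}\|\le e^{\|X\|_{\tr}}$.

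On the line $\im z=1/2$ we have $R_W=O(1)$, since $\te$ is small. There $|D_W|^{-1}=|\det(1-Q_0R_W)|\le e^{Ch^{-n}}$. So $B_W$ is a non-negative superharmonic function which is $O(h^{-n})$ at a fixed point. The Riesz representation gives the second estimate.
\end{proof}

\section{Upper bound for the number of resonances}\label{secupper}

In this section we prove Theorem \ref{thmupper}. We use an exponential weight in phase space, as in \cite{HeS,Sj1}, and we make it vanish over $K$.

\subsection{Construction of an escape function}
We adapt the construction of G\'erard-Sj\"ostrand \cite{GS}.

\begin{lem}\label{lemescape}
Let $\NN\subset\{|x|<R_1\}$ be an open neighborhood of $\KK\cap p^{-1}(\overline J)$. There are a compact set $L\subset\R^n\setminus K$ and a real function $G_0\in C_0^\infty(\R^{2n})$, supported in $L\times\R^n$, with the following property. For every $\ep\in\,]0,c_0[$ there is an admissible $g$, analytic near $L$, such that $G=g\cdot\xi+G_0$ satisfies
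\[
\{p,G\}\ge-\ep\ \text{ on }p^{-1}(\overline J),\qquad\{p,G\}\ge c_0\ \text{ on }p^{-1}(\overline J)\setminus\NN .
\]
\end{lem}

\begin{proof}[\bf Proof]
Let $\rho\in p^{-1}(\overline J)\setminus\KK$. For one choice of sign, the half-trajectory $\{\Phi^{\pm t}\rho;\ t\ge0\}$ escapes without meeting $K\times\R^n$. Take $a\ge0$ supported close to $\rho$, with $a(\rho)>0$. The function $G_\rho=\pm\int_0^\infty a\circ\Phi^{\mp t}dt$ is smooth and bounded, it vanishes over a neighborhood of $K$, and $\{p,G_\rho\}=a$.

The set $\{|x|\le2R_1\}\cap p^{-1}(\overline J)\setminus\NN$ is compact. By \eqref{eqinfty}, a finite positive combination $G_1$ of the $G_\rho$ therefore satisfies $\{p,g_0\cdot\xi+G_1\}\ge4c_0$ on $p^{-1}(\overline J)\setminus\NN$. On $\NN$ this bracket is non-negative. Let $G_0=\kappa(x/R_2)G_1$, where $0\le\kappa\in C_0^\infty$ equals $1$ on the unit ball. For large $R_2$, \eqref{eqinfty} shows that the same inequalities hold for $G_0$, with $2c_0$ in place of $4c_0$. Let $L$ be the projection of $\supp G_0$.

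Finally take $\kappa_1\in C_0^\infty(\R^n\setminus K)$ equal to $1$ near $L$. We put $g=g_0+\kappa_1(g_1-g_0)$, where $g_1$ is a polynomial vector field close enough to $g_0$ in $C^1$ on $\supp\kappa_1$.
\end{proof}

Let $T$ be the FBI transform, which is an isometry from $L^2(\R^n)$ into $L^2(\R^{2n})$:
\[
Tu(x,\xi)=(2\pi h)^{-n/2}(\pi h)^{-n/4}\int e^{i(x-y)\cdot\xi/h-(x-y)^2/2h}u(y)\,dy .
\]
We put $\TT u=e^{-\te G_0/h}Tu$ and $\|u\|_\te=\|\TT u\|$. For fixed $h$ this is an equivalent Hilbert norm on $L^2$. We also put
\[
\tilde x=x+\te(\p_xG_0+i\p_\xi G_0),\qquad\tilde\xi=\xi+\te(\p_\xi G_0-i\p_xG_0).
\]

\begin{lem}\label{lemfbi}
Let $Q=\sum_{|\gamma|\le k}f_\gamma(x)(hD_x)^\gamma$ have symbol $q=\sum f_\gamma\xi^\gamma$. Assume that the $f_\gamma$ are bounded and Lipschitz on $\R^n$, and holomorphic and bounded in a complex neighborhood of $L$. For small $\te$ and $h$, uniformly with respect to such bounds, we have:
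\begin{itemize}
\item[\emph{(i)}] $\|\TT Qu-q(\tilde x,\tilde\xi)\TT u\|\le Ch^{1/2}\|\jx^k\TT u\|$ for $u\in H^k$.
\item[\emph{(ii)}] $\|Wu\|_\te\le C\|W\|_\infty\|u\|_\te$ if $\supp W\subset K$.
\item[\emph{(iii)}] $|\TT u(\rho)|^2\le(1+C\te)(2\pi h)^{-n}\|u\|_\te^2$ for all $\rho\in\R^{2n}$.
\end{itemize}
\end{lem}

For globally analytic coefficients, estimates of type (i) can be found in \cite[Chapter 3]{Ma1}. We prove the lemma in Appendix A.

\subsection{Counting the resonances}
\begin{proof}[\bf Proof of Theorem \ref{thmupper}]
The level sets of $p$ are null sets. After subdividing $I$, we can choose $J\supset I$ and $\NN$ with $\mu\vol\NN\le\VV(I)+\ep$. Let $G_0,g$ be given by Lemma \ref{lemescape}. The constants below may depend on these choices, but not on $\te$ or $h$.

Let $\delta_0=\te^2$, $\|W\|_\infty\le\te^2$ and $h\le\te^4$. By \eqref{eqsymb} and Lemma \ref{lemfbi},
\begin{equation}\label{eqconj}
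\big\|\TT(H_\te+W)u-\big(P+\te P_1-i\te\{P,G\}\big)\TT u\big\|\le C\te^2\|\jx^k\TT u\|,
\end{equation}
where $P_1=\nabla G_0\cdot\nabla P$ and $\{P,G\}$ are Hermitian and $O(\jx^k)$.

Let $z_1,\dots,z_N$ be the resonances in $I-i[0,\te^2]$. The sum of their generalized eigenspaces has a basis $e_1,\dots,e_N$, orthonormal for $\|\cdot\|_\te$, in which the matrix $\mathcal M$ of $H_\te+W$ is triangular with diagonal $(z_j)$. Put $u_j=\TT e_j$ and $S=\sum\|\jx^ku_j\|^2\ge N$.

Since $P$ is Hermitian, \eqref{eqconj} and Bessel's inequality give $\|\mathcal M-\mathcal M^*\|_{HS}^2\le C\te^2S$. As $\mathcal M$ is triangular, this also bounds its off-diagonal part:
\[
\sum_j\|(H_\te+W-z_j)e_j\|_\te^2\le C\te^2S .
\]
Using \eqref{eqconj} again, we get $\sum\|(P-\re z_j)u_j\|^2\le C\te^2S$. Let $\Pi$ be equal to $\pi_p$ on $p^{-1}(J)$ and to $0$ elsewhere. For $E\in I$ we have $|(P-E)u|\ge c\jx^k|(1-\Pi)u|$ pointwise. Hence
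\[
\sum_j\|\jx^k(1-\Pi)u_j\|^2\le C\te^2S .
\]
Since $\xi$ is bounded on $p^{-1}(J)$, it follows that $S\le CN+C\te^2S$. So $S\le CN$ for small $\te$.

We now take the imaginary part of $\tr\mathcal M$. By \eqref{eqconj}, \eqref{eqproj} and the Cauchy-Schwarz inequality,
\[
-\te^2N\le\sum_j\im z_j\le-\te\sum_j\int\{p,G\}|\Pi u_j|^2d\rho+C\te^2N .
\]
By Lemma \ref{lemescape}, $c_0\sum_j\int_{\R^{2n}\setminus\NN}|\Pi u_j|^2d\rho\le(\ep+C\te)N$. On the other hand, Lemma \ref{lemfbi} (iii) and Bessel's inequality give $\sum_j|\Pi u_j(\rho)|^2\le\mu(1+C\te)(2\pi h)^{-n}$. Since $\sum\|u_j\|^2=N$, we obtain
\[
\Big(1-\frac\ep{c_0}-C\te\Big)N\le\sum_j\int_\NN|\Pi u_j|^2d\rho\le(1+C\te)(2\pi h)^{-n}\big(\VV(I)+\ep\big).
\]
The constant $c_0$ does not depend on $\ep$. We conclude by choosing first $\ep$ and then $\te$ small.
\end{proof}

\section{Lower bound for the number of resonances}\label{seclower}

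In this section we prove a deterministic criterion for the Weyl law. Let $N_h$ be the integer part of $h^{1-n}(\log h)^2$, and let
\[
\ell_W(z)=\sum_{j\le N_h}\log^+s_j\big(\chi R_W(z)\chi\big),\qquad z\in\Omega .
\]

\begin{prop}\label{propcrit}
Assume ${\bf(A_V)}$ with $K=\overline\OO$. Let $h\to0$ along a sequence, and let $W=W_h$ satisfy $\|W\|_\infty=O(h^2)$. Suppose that $h^n\ell_W\to0$ in measure on $\Omega$. Then, for $0\le\varphi\in C_0^\infty(J)$ and $0<\delta<c_0\te$,
\[
\liminf_{h\to0}\ (2\pi h)^n\sum_{z\in\Res(H+W),\ \im z\ge-\delta}\varphi(\re z)\ \ge\ \mu\int_{\KK^\circ}\varphi(p)\,d\rho .
\]
\end{prop}

By \eqref{eqapriori}, $h^n\ell_W$ is bounded in $L^2_{loc}(\Omega)$. So the assumption implies that
\begin{equation}\label{eqL1}
h^n\ell_W\to0\quad\text{in }L^1_{loc}(\Omega).
\end{equation}
We shall build a function $0\le\Psi\le\ell_W$ which is subharmonic apart from logarithmic poles at the resonances, and whose Laplacian has the expected mass just above the real axis. By \eqref{eqL1}, the poles have to compensate this mass.

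\subsection{Flow boxes}
By a \emph{section} we mean a hypersurface in $p^{-1}(J)\cap(\OO\times\R^n)$ which is transversal to the flow. By Liouville's theorem it carries a measure $d\sigma$ such that $d\rho=dt\,d\sigma$ for $\rho=\Phi^t\sigma$.

\begin{lem}\label{lembox}
For every $\ep_1>0$ there are finitely many compact subsets $C_j$ of sections, and times $T_j>0$, with the following properties. The map $(t,\sigma)\mapsto\Phi^t\sigma$ is injective on the disjoint union of the sets $[0,T_j]\times C_j$. Its image covers $\KK^\circ\cap p^{-1}(J)$ up to a set of measure $\ep_1$. Moreover $\Phi^{T_j}C_j\subset\OO\times\R^n$.
\end{lem}

\begin{proof}[\bf Proof]
The stationary points form a null set. Using flow charts, we choose compact discs $S_1,S_2,\dots$ in sections, so that every non-constant arc of trajectory in $p^{-1}(J)\cap(\OO\times\R^n)$ meets one of them. A trajectory meets $S=S_1\cup\dots\cup S_l$ at a locally finite set of times. Let $\tau:S\to\,]0,\infty]$ be the first return time, which is a Borel function. The points $\Phi^t\sigma$, with $\sigma\in S$ and $0\le t<\tau(\sigma)<\infty$, are all distinct. As $l\to\infty$, the set of these points increases to almost all of $\KK^\circ\cap p^{-1}(J)$, which has finite measure.

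Fix $l$ large. We split $\{\tau<\infty\}$ into countably many Borel sets, each lying in one disc, on which the relative and absolute oscillations of $\tau$ are small. We keep finitely many of them and approximate them from inside by compact sets $C_j$. We take $T_j$ slightly smaller than $\inf_{C_j}\tau$. Then $\Phi^{T_j}C_j$ is close to the compact set $S$, so it lies in $\OO\times\R^n$.
\end{proof}

By compactness, there are $\ep_0>0$ and neighborhoods $\Sigma_j$ of $C_j$ in the sections such that $(t,\sigma)\mapsto\Phi^t\sigma$ embeds the disjoint union of the sets $]-\ep_0,T_j+\ep_0[\,\times\Sigma_j$. We may assume that the points with $|t|<\ep_0$ or $|t-T_j|<\ep_0$ lie over a compact subset of $\OO$. Let $\chi_1\in C_0^\infty(\OO)$ be equal to $1$ near this subset.

The polynomial $q(\lambda)=1-(1-\lambda^2)^2(1+4\lambda^2)$ satisfies $q(0)=0$, $q(1)=1$ and $q\le{\bf1}_{\{|\lambda|\ge1/2\}}$ on $\R$. We may assume that $\varphi\le1$. We choose $b_j\in C_0^\infty(\Sigma_j;[0,1])$, equal to $1$ on $C_j$ and supported so close to $C_j$ that
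\begin{equation}\label{eqcover}
\sum_jT_j\int_{\Sigma_j}\varphi(p)\,q(b_j^2)\,d\sigma\ge\int_{\KK^\circ}\varphi(p)\,d\rho-2\ep_1 .
\end{equation}
Fix a real $\vartheta\in C_0^\infty(]0,1[)$ with $\int\vartheta^2=1$. Let $T_*=\min T_j$. For $0<3\ep<\min(\ep_0,T_*)$ we define
\[
a_j(\Phi^t\sigma)=\ep^{-1/2}\vartheta(t/\ep)\,b_j(\sigma),\qquad0<t<\ep,\ \sigma\in\Sigma_j,
\]
and $a_j=0$ elsewhere.

\subsection{The number of channels in a box}
Let $\UU_t=e^{-itH/h}$, and let $\psi\in C_0^\infty(J_0;\R)$ be equal to $1$ on $J$. For a scalar $a\in C_0^\infty(p^{-1}(J))$ we put $\hat a=\psi(H)\Op(a)\psi(H)$. This is an $h$-pseudo-differential operator with principal symbol $a\pi_p$ and trace norm $O(h^{-n})$. We have $\tr\hat a=\mu(2\pi h)^{-n}\int a+O(h^{1-n})$. By \eqref{eqproj}, $\frac ih[H,\hat a]=\widehat{\{p,a\}}+O(h)$. Hence, for bounded $t$,
\begin{equation}\label{eqegorov}
\hat a\,\hat b=\widehat{ab}+O(h),\qquad\UU_t\,\hat a\,\UU_{-t}=\widehat{a\circ\Phi^{-t}}+O(h),
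\end{equation}
and the remainders are $O(h^{1-n})$ in trace norm. We introduce
\[
\Gamma_j(z)=\int_{-\ep}^{\ep}e^{itz/h}\,\hat a_j\,\UU_t\,\hat a_j\,dt .
\]
For real $E$ the operator $\Gamma_j(E)$ is selfadjoint. Let $n_j(E)$ be the number of its eigenvalues of modulus at least $1/2$.

\begin{lem}\label{lemchannels}
For fixed $\ep$ we have $n_j(E)=O(h^{1-n}|\log h|)$ uniformly in $E$, and
\[
\liminf_{h\to0}\ (2\pi h)^{n-1}\int\varphi(E)n_j(E)\,dE\ge\mu\int_{\Sigma_j}\varphi(p)\,q(b_j^2)\,d\sigma .
\]
\end{lem}

\begin{proof}[\bf Proof]
We drop the index $j$. For $l\ge1$ we write $t'=(t_1,\dots,t_{l-1})$ and $t=t_1+\dots+t_l$. Then
\[
\tr\Gamma(E)^l=\int_{[-\ep,\ep]^l}e^{itE/h}\tr\big(\hat a^2\UU_{t_1}\cdots\hat a^2\UU_{t_l}\big)\,dt'dt_l .
\]
By \eqref{eqegorov}, the trace under the integral equals
\[
\tr(\hat c_{t'}\UU_t)+O(h^{1-n}),\qquad c_{t'}=a^2\prod_{i<l}a^2\circ\Phi^{-(t_1+\dots+t_i)} .
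\]
In the coordinates of the box, we see that $c_{t'}=0$ unless $t_1+\dots+t_{l-1}$ lies in a fixed compact subset of $]-\ep,\ep[$, and that $\int c_{t'}dt'=a^2b^{2l-2}$.

We multiply by $\varphi(E)$ and integrate in $E$. The function $t\mapsto\int\varphi(E)e^{itE/h}dE$ is $O(\langle t/h\rangle^{-\infty})$. So the remainder contributes $O(h^{2-n})$, and in the main term we may integrate over all $t_l\in\R$. Since $\iint\varphi(E)e^{itE/h}\UU_t\,dE\,dt=2\pi h\,\varphi(H)$, we find
\[
\int\varphi(E)\tr\Gamma(E)^l\,dE=\mu(2\pi h)^{1-n}\int_\Sigma\varphi(p)\,b^{2l}d\sigma+O(h^{2-n}).
\]
The second assertion follows, because $n_j(E)\ge\tr q(\Gamma_j(E))$.

For the first one, let $\mathsf t\in C_0^\infty(p^{-1}(J))$ coincide with the time coordinate of the box on $[-2\ep,3\ep]\times\supp b$. For $|t|\le2\ep$ we have $\mathsf t-\mathsf t\circ\Phi^{-t}=t$ on $\supp a$. The identity $\tr[\,\hat{\mathsf t},\hat c_{t_1}\UU_t]=0$ and \eqref{eqegorov} then give $t\tr(\hat c_{t_1}\UU_t)=O(h^{1-n})$. Hence $|\tr(\hat c_{t_1}\UU_t)|\le Ch^{-n}\min(1,h/|t|)$. Taking $l=2$, we get $n_j(E)\le4\tr\Gamma_j(E)^2=O(h^{1-n}|\log h|)$.
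\end{proof}

\subsection{A subharmonic function}
\begin{proof}[\bf Proof of Proposition \ref{propcrit}]
Let $s_0=\ep^{-1/2}$, and let $s_1>s_0$ be a large constant. We consider the matrix of operators $Y(z)=(Y_{jl}(z))$, indexed by the boxes, where
\[
Y_{jl}(z)=-ih\,e^{s_1(T_j-2\ep)}\ \widehat{a_j\circ\Phi^{-T_j}}\ \chi_1R_W(z)\chi_1\,\hat a_l .
\]
We put
\[
\Psi(z)=\sum_{j\le N_h}\log^+s_j(Y(z))=\max_{0\le j\le N_h}\log\|\wedge^jY(z)\| .
\]
Because of the factor $h$, we have $0\le\Psi\le\ell_W$ for small $h$. By \eqref{eqapriori}, each $D_W\wedge^jY$ is locally bounded, hence holomorphic, on $\Omega$. So $\Psi+\log|D_W|$ is subharmonic, that is,
\begin{equation}\label{eqriesz}
\mathfrak m:=\frac1{2\pi}\Delta\Psi+\sum_{z\in\Res(H+W)}\delta_z\ \ge\ 0\quad\text{on }\Omega .
\end{equation}

We compute $Y$ at $z=E+ish$, for $s_0\le s\le s_1+1$. There we may replace $-ihR_W(z)$ by $-ih(H-z)^{-1}=\int_0^\infty e^{itz/h}\UU_t\,dt$, with an error $O(h)$. By \eqref{eqegorov},
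\[
Y_{jl}(z)=e^{s_1(T_j-2\ep)+iT_jz/h}\,\UU_{T_j}\int_{-T_j}^\infty e^{itz/h}\,\hat a_j\,\UU_t\,\hat a_l\,dt+O(h).
\]
The boxes are embedded and disjoint. So, for $-T_j\le t\le T_l$, the set $\Phi^t(\supp a_l)$ meets $\supp a_j$ only if $l=j$ and $|t|<\ep$. For $t\ge T_l$ we use the bound $\|\hat a_j\|\|\hat a_l\|\le C/\ep$. This gives
\[
Y(z)=\diag\big(e^{s_1(T_j-2\ep)+iT_jz/h}\,\UU_{T_j}\big)\big(\diag(\Gamma_j(z))+\mathcal R(z)\big),\qquad\|\mathcal R(z)\|\le C\ep^{-1}e^{-sT_*}+O(h).
\]
We also have $\|\Gamma_j(z)\|\le Ce^{\ep s}$ and $\|\Gamma_j(z)-\Gamma_j(E)\|\le C(e^{\ep s}-1)$. In these estimates $C$ does not depend on $\ep$ or $s_1$. We draw two conclusions, for $\ep$ small, then $s_1$ large, then $h$ small.

\smallskip
$\bullet$ If $s_1\le s\le s_1+1$, then $\|Y(z)\|\le Ce^{-\ep s_1}<1$. Hence $\Psi(z)=0$.

\smallskip
$\bullet$ If $s=s_0$, the second factor of $Y(z)$ is within $1/4$ of $\diag(\Gamma_j(E))$. Consider the sum of the eigenspaces of the $\Gamma_j(E)$ for the eigenvalues of modulus at least $1/2$. Its dimension $\sum n_j(E)$ is at most $N_h$, by Lemma \ref{lemchannels}. The compression of the second factor to this space has all its singular values at least $1/4$. The corresponding minor of $Y(z)$ shows that
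\begin{equation}\label{eqminor}
\Psi(E+is_0h)\ge\sum_jn_j(E)\big(s_1(T_j-2\ep)-s_0T_j-\log4\big).
\end{equation}

\smallskip
In the strip $s_0h\le y\le(s_1+1)h$, where $z=E+iy$, there are no resonances, and $\Psi$ is continuous and $O(N_h)$. We apply Green's formula in this strip to $\Psi$ and $(y-s_0h)\varphi(E)$. Since $\Psi$ vanishes near the upper edge,
\[
\int\varphi(E)\Psi(E+is_0h)\,dE=2\pi\int_{\rm strip}(y-s_0h)\varphi(E)\,d\mathfrak m+O(h^2N_h).
\]
Let $\kappa\in C_0^\infty(]-\delta,\delta[;[0,1])$ be equal to $1$ near $0$. By \eqref{eqriesz} and \eqref{eqL1},
\begin{align*}
\sum_{z\in\Res(H+W)}\varphi(\re z)\kappa(\im z)&=\int\varphi\kappa\,d\mathfrak m-\frac1{2\pi}\int\Psi\,\Delta(\varphi\kappa)\,dE\,dy\\
&\ge\frac1{2\pi(s_1+1)h}\int\varphi(E)\Psi(E+is_0h)\,dE-o(h^{-n}).
\end{align*}
We insert \eqref{eqminor} and use Lemma \ref{lemchannels}. We let $h\to0$ and then $s_1\to\infty$. The lower limit in the proposition is thus at least
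\[
\mu\sum_j(T_j-2\ep)\int_{\Sigma_j}\varphi(p)\,q(b_j^2)\,d\sigma .
\]
It remains to let $\ep\to0$, to use \eqref{eqcover}, and to let $\ep_1\to0$.
\end{proof}

\section{Weyl asymptotics for random potentials}\label{secrandom}

In this section we verify the assumption of Proposition \ref{propcrit}, and we prove Theorems \ref{thmweyl} and \ref{thmfixed}. We assume that $A=0$. Let $\eta=e^{-1/\sqrt h}$. Given numbers $\eta_j\in[\eta,2\eta]$, we put
\[
w(\om)=\sum_{j\le M}\eta_j\om_jw_j,\qquad W=\chi\,w(\om)\,\chi .
\]
We write $R(z)$ and $B(z)$ for $R_W(z)$ and $B_W(z)$ at $W=0$. We call $z\in\Omega$ \emph{regular} if $B(z)\le h^{-n}|\log h|$. By \eqref{eqapriori}, the measure of the set of non-regular points tends to $0$ with $h$.

\begin{prop}\label{proprandom}
Uniformly for regular $z$, we have $\ell_W(z)\le h^{-n+1/4}$ with probability $1-O(h^\infty)$. The estimate is uniform in the $\eta_j$, and also if the potential varies on $K$ within a bounded subset of $C^\infty$.
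\end{prop}

\subsection{Reduction to a finite matrix}
Fix a regular $z$ and put $X=\chi R(z)\chi$. We split its singular value decomposition at the level $\eta^{-1/2}$:
\[
X=X_0+U\Theta U'^*,\qquad\|X_0\|\le\eta^{-1/2}.
\]
Here $U,U':\C^r\to L^2$ are isometries, and $\Theta$ is the diagonal matrix of the singular values larger than $\eta^{-1/2}$. By \eqref{eqapriori}, $\eta^{-r/2}\le C^re^{B(z)}$. Thus
\begin{equation}\label{eqrank}
r\le3h^{1/2-n}|\log h|,\qquad\|R(z)\|\le e^{h^{-n-1}} .
\end{equation}

Let $\om\in\C^M$ with $|\om|_\infty\le6$. Then $\|w(\om)\|_\infty\le h^{-C}\eta$, so $1+wX_0$ is invertible. We define the holomorphic $r\times r$ matrix
\begin{equation}\label{eqZ}
Z(\om)=\Theta^{-1}+U'^*(1+wX_0)^{-1}wU=\Theta^{-1}+U'^*wU+O(h^{-C}\eta^{3/2}).
\end{equation}
If $\om$ is real and $Z(\om)$ is invertible, the resolvent equation and the Woodbury formula give
\begin{equation}\label{eqXw}
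\chi R_W\chi=(1+Xw)^{-1}X=(1+X_0w)^{-1}X_0+(1+X_0w)^{-1}U\,Z(\om)^{-1}U'^*(1+wX_0)^{-1}.
\end{equation}

We now use time reversal. Let $\mathsf C=1$ in the Schr\"odinger case. In the Dirac case let $\mathsf C=\diag(\sigma_2,\sigma_2)$, where $\sigma_2$ is the second Pauli matrix. Then $\mathsf C$ is unitary, ${}^t\mathsf C=\pm\mathsf C$, and the transpose of $H$ is $\mathsf CH\mathsf C^{-1}$. It follows that ${}^t(\mathsf CX)=\pm\mathsf CX$ for $\im z>0$, and by continuation on $\Omega$. For an operator $X'$ with ${}^tX'=\pm X'$ we have ${}^t(X'^*X')=X'X'^*$, so the truncation of singular values preserves this symmetry. Therefore
\begin{equation}\label{eqsym}
F:=\mathsf CU\Theta U'^*\quad\text{satisfies}\quad{}^tF=\pm F .
\end{equation}
In particular, the range of $U'$ is the complex conjugate of the range of $\mathsf CU$.

\begin{lem}\label{lembern}
There is $C_0$, depending only on $n$, such that $\|u\|_{C^1}\le h^{-C_0}\|u\|$ for small $h$ and all $u$ in the range of $U$ or of $U'$.
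\end{lem}

\begin{proof}[\bf Proof]
By the last observation, the best constant $\Lambda_j$ in $\|u\|_{H^j}\le\Lambda_j\|u\|$ is the same for both ranges, and $\Lambda_0=1$. By Sobolev's inequality it suffices to show that $\Lambda_{j+1}\le h^{-C}\Lambda_j$, with $C=C(j,n)$.

Let $u$ be in the range of $U$. Then $u=Xf$ with $f$ in the range of $U'$ and $\|f\|\le\|u\|$. So $u=\chi y$, where $y=R(z)\chi f$ solves $(H-z)y=\chi f$ in $B(0,R_1)$. Interior elliptic regularity and \eqref{eqrank} bound the $H^j$ norm of $y$ near $K$ by $h^{-C}(e^{h^{-n-1}}+\Lambda_j)\|u\|$.

Where $\chi_0<h^{n+2}$, all derivatives of $\chi$ are $O(e^{-h^{-n-2}/2})$. Where $\chi_0\ge h^{n+2}$, we write $y\,\p^\gamma\chi=u\,\chi^{-1}\p^\gamma\chi$, and each derivative of $\chi^{-1}\p^\gamma\chi$ is $O(h^{-C})$. Hence $\|y\,\p^\gamma\chi\|_{H^j}\le h^{-C}\Lambda_j\|u\|$ for $|\gamma|\le2$. The same bound then holds for $(H-z)u=\chi^2f+[H,\chi]y$ in $H^{j+1-k}$. Ellipticity gives the claim.
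\end{proof}

\subsection{Construction of a good potential}

\begin{lem}\label{lemgood}
Let $r\ge1$ and $\nu\ge4C_0+4n+2$. There is $\om_*\in\C^M$ such that $|\om_*|_\infty\le1/2$ and $\|Z(\om_*)^{-1}\|\le Ch^{-2n}\eta^{-1}$.
\end{lem}

\begin{proof}[\bf Proof]
We regard $\C^d$-valued functions as functions of $s=(x,\iota)\in K\times\{1,\dots,d\}$. The kernel of $F$ is $F(s,s')={}^ta(s)\,\Theta\,b(s')$, where $a(s),b(s)\in\C^r$ list the values at $s$ of the columns of $\mathsf CU$ and of $\overline{U'}$. By Lemma \ref{lembern}, $a$, $b$ and their gradients are $O(h^{-C_0})$. For a finite set $S$ of points $s$, let $F_S=(F(s,s'))_{s,s'\in S}$, with $\det F_\emptyset=1$.

Let $\tau=h^{2n}\eta$. We choose $S$ which maximizes $|\det(\tau F_S)|$. Such a set exists by compactness, and $|S|\le r$. For a finite set $S'\supset S$, we write $\tau F_{S'}$ in blocks and form its principal pivot transform:
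\[
\tau F_{S'}=\begin{pmatrix}F_{11}&F_{12}\\F_{21}&F_{22}\end{pmatrix},\quad F_{11}=\tau F_S,\qquad\widetilde F=\begin{pmatrix}F_{11}^{-1}&-F_{11}^{-1}F_{12}\\F_{21}F_{11}^{-1}&F_{22}-F_{21}F_{11}^{-1}F_{12}\end{pmatrix}.
\]
By Tucker's identity (see \cite{Ts}), the principal minor of $\widetilde F$ on a set $S''$ equals $\det(\tau F_{S''\triangle S})/\det(\tau F_S)$. So it has modulus at most $1$. By \eqref{eqsym}, $|\widetilde F_{ss'}|=|\widetilde F_{s's}|$. The minors of orders one and two then show that all entries of $\widetilde F$ have modulus at most $2$. Consequently, for all $s,s'$:
\begin{itemize}
\item the entries of $F_S^{-1}$ are bounded by $2\tau$;
\item the entries of $F(s,S)F_S^{-1}$ and of $F_S^{-1}F(S,s')$ are bounded by $2$;
\item $F^S(s,s'):=F(s,s')-F(s,S)F_S^{-1}F(S,s')$ is bounded by $2/\tau$.
\end{itemize}

Put $t=4r\tau$ and $Z_0=\Theta^{-1}+t\sum_{s\in S}b(s)\,{}^ta(s)$. Since $\|F_S^{-1}\|\le t/2$, we have $\|(t+F_S^{-1})^{-1}\|\le2/t$. By the Woodbury formula, $Z_0$ is invertible and
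\begin{align*}
{}^ta(s)Z_0^{-1}b(s')&=F(s,s')-F(s,S)(t^{-1}+F_S)^{-1}F(S,s')\\
&=F^S(s,s')+F(s,S)F_S^{-1}\,(t+F_S^{-1})^{-1}\,F_S^{-1}F(S,s').
\end{align*}
This function is bounded by $4/\tau$. It is the kernel of $\mathsf CUZ_0^{-1}U'^*$, so $\|Z_0^{-1}\|\le C/\tau$.

It remains to replace the point masses by a trigonometric polynomial. Let $\mathcal F$ be the product Fej\'er kernel of degree $\lfloor h^{-\nu}\rfloor$ on $[-\pi R,\pi R]^n$. It has integral $1$ and bounded Fourier coefficients, and $\int|x|\mathcal F(x)dx=O(h^{\nu/2})$. With $(e_\iota)$ the standard basis of $\C^d$, we put
\[
w_*(x)=t\sum_{(x',\iota)\in S}\mathcal F(x-x')\,e_\iota\,{}^te_\iota\,\mathsf C .
\]
Its Fourier coefficients are $O(r^2\tau)=o(\eta)$. Hence $w_*=w(\om_*)$ for some $\om_*\in\C^M$ with $|\om_*|_\infty\le1/2$. By \eqref{eqZ} and the bounds on $a$ and $b$,
\[
\|Z(\om_*)-Z_0\|\le Crt\,h^{\nu/2-2C_0}+h^{-C}\eta^{3/2}=o(\tau).
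\]
The lemma follows.
\end{proof}

\subsection{Proof of the Weyl law}
The following consequence of Cartan's estimate is standard.

\begin{lem}\label{lemcartan}
Let $f$ be holomorphic in $\{\om\in\C^M;\ |\om|_\infty<6\}$, with $|f|\le1$. Suppose that $|f(\om_*)|\ge e^{-\sigma}$, where $\sigma>0$ and $|\om_*|_\infty\le1/2$. For $\om$ uniformly distributed in $[-1,1]^M$ and $\lambda>0$, the probability that $|f(\om)|<e^{-\lambda\sigma}$ is at most $CMe^{-c\lambda}$, with absolute constants $C,c>0$.
\end{lem}

\begin{proof}[\bf Proof]
Let $f_1$ be holomorphic for $|\zeta|<2$, with $|f_1|\le1$ and $|f_1(\zeta_0)|\ge e^{-\sigma}$ for some $|\zeta_0|\le1$. Cartan's estimate \cite[Lecture 11]{Le} says that $\{\zeta\in[0,1];\ |f_1(\zeta)|<e^{-\lambda\sigma}\}$ has measure at most $Ce^{-c\lambda}$.

We apply it first to $f(\re\om_*+\zeta\im\om_*)$. This gives a real point $\om_0$ inside the cube with $|f(\om_0)|\ge e^{-C\sigma}$. Next we write $\om=\om_0+\zeta(\om'-\om_0)$, with $\om'$ on the boundary of the cube and $\zeta\in[0,1]$. Given $\om'$, the density of $\zeta$ is $M\zeta^{M-1}\le M$. We conclude by applying the estimate on each of these lines.
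\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{proprandom}]
Note that $N_h\log(1/\eta)\le h^{1/2-n}(\log h)^2$. If $r=0$, the result is then immediate from \eqref{eqXw}. Otherwise let $Z_1(\om)=Z(\om_*)^{-1}Z(\om)$. By \eqref{eqZ}, $Z(\om)-Z(\om_*)=O(h^{-C}\eta)$. So Lemma \ref{lemgood} gives $\|Z_1(\om)\|\le h^{-C_1}$ for $|\om|_\infty\le6$, with some $C_1>0$.

Put $\sigma=h^{1/2-n}|\log h|^3$. By \eqref{eqrank}, $|\det Z_1|\le h^{-C_1r}\le e^\sigma$, while $\det Z_1(\om_*)=1$. We apply Lemma \ref{lemcartan} to $e^{-\sigma}\det Z_1$, with $\lambda=h^{-1/8}$. With probability $1-O(h^\infty)$ we get $|\det Z_1(\om)|\ge e^{\sigma-\lambda\sigma}$. In that case, for all $j\le r$,
\[
\|\wedge^jZ(\om)^{-1}\|\le\|Z(\om_*)^{-1}\|^j\,\frac{h^{-C_1(r-j)}}{|\det Z_1(\om)|}\le\eta^{-2j}e^{\lambda\sigma}.
\]
By \eqref{eqXw}, $s_j(\chi R_W\chi)\le2\eta^{-1/2}+4s_j(Z(\om)^{-1})$. Therefore, for small $h$,
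\[
\ell_W(z)\le3N_h\log(1/\eta)+\lambda\sigma\le h^{-n+1/4}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmweyl}]
The upper bound holds for every $\om$, by Theorem \ref{thmupper}. For the lower bound we take $\eta_j=\eta$. We combine Proposition \ref{proprandom} with Fubini's theorem and Markov's inequality. This gives an event $\mathcal G_h$ of probability $1-O(h^\infty)$, on which the regular points where $\ell_W>h^{-n+1/4}$ form a set of measure at most $h$.

For any sequence $h\to0$ and any choice of $\om_h\in\mathcal G_h$, the assumption of Proposition \ref{propcrit} is satisfied. Its conclusion therefore holds uniformly on $\mathcal G_h$. We apply it to finitely many functions $\varphi$, each supported in a short interval $J$, whose sum approximates ${\bf1}_I$ from below.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmfixed}]
The upper bound is Theorem \ref{thmupper} for $H_\om$. Let $c_j=e^{-(\log j)^2}$. For small $h$ we have $c_j\ge\eta$ for all $j\le M$. So we can divide $[-c_j,c_j]$ into intervals of equal length $2\eta_j$, with $\eta_j\in[\eta,2\eta]$. We condition on the interval which contains $c_j\om_j$ for $j\le M$, and on $\om_j$ for $j>M$. Then
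\[
v_\om=v'+\chi\,w(\om')\,\chi,
\]
where $\om'$ is uniformly distributed in $[-1,1]^M$. The real potential $v'$ is determined by the conditioning. It equals $v$ outside $\OO$ and stays in a bounded subset of $C^\infty$.

We apply Lemma \ref{lemdet} and Proposition \ref{proprandom} to $-h^2\Delta+v'$, and argue as in the previous proof. Let $\ell$ be the function $\ell_W$ attached to $H_\om$ and $W=0$. With probability $1-O(h^\infty)$, we have $\ell\le h^{-n+1/4}$ outside a subset of $\Omega$ whose measure tends to $0$, uniformly in $\om$. By the Borel-Cantelli lemma, almost surely $h^n\ell\to0$ in measure along $(h_i)$. This holds simultaneously for countably many intervals $J$ which cover $]0,+\infty[$. It remains to apply Proposition \ref{propcrit} to the fixed operator $H_\om$, with $W=0$.
\end{proof}

\section*{Appendix A. Weighted estimates for the FBI transform}

In this appendix we prove Lemma \ref{lemfbi}. Fix $\rho=(x,\xi)$. For $\zeta=s+is'\in\C^n$, we consider the entire function
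\[
F(\zeta)=e^{-\te G_0(\rho)/h}\,T\big(e^{\zeta\cdot(y-\tilde x(\rho))/h}u\big)(\rho).
\]
Completing the square gives $|T(e^{\zeta\cdot(y-x)/h}u)(\rho)|=e^{s^2/2h}|Tu(x+s,\xi-s')|$. Moreover, $\re\big(\zeta\cdot(\tilde x-x)\big)$ is the linear term in the Taylor expansion of $\te G_0(x+s,\xi-s')$. Hence
\begin{equation}\label{eqF}
|F(\zeta)|\le e^{(s^2/2+C\te|\zeta|^2)/h}\,|\TT u(x+s,\xi-s')| .
\end{equation}

\medskip\noindent{\bf Proof of (iii).}
The function $e^{-\zeta^2/4h}F(\zeta)$ is entire and equals $\TT u(\rho)$ at $0$. It is bounded by $e^{(1+4C\te)|\zeta|^2/4h}|\TT u(x+s,\xi-s')|$. The mean value inequality with a Gaussian weight gives
\[
|\TT u(\rho)|^2\int_{\C^n}e^{-(1+4C\te)|\zeta|^2/2h}\,ds\,ds'\le\|u\|_\te^2,
\]
which is (iii).

\medskip\noindent{\bf Proof of (ii).}
Let $L_r$ be the $r$-neighborhood of $L$. We fix $r>0$ so small that $L_r\cap K=\emptyset$, and that the coefficients of $Q$ are holomorphic and bounded in the polydiscs of radius $2r$ centered in $L_r$. For each $x$, Plancherel's formula reads
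\begin{equation}\label{eqplanch}
\int|Tu(x,\xi)|^2d\xi=(\pi h)^{-n/2}\int e^{-(x-y)^2/h}|u(y)|^2dy .
\end{equation}
The weight equals $1$ for $x\notin L$. For small $h$ we therefore have
\begin{equation}\label{eqoutside}
\|u\|^2_{L^2(\R^n\setminus L_{r/2})}\le2\|u\|_\te^2,\qquad\|u\|\le e^{C\te/h}\|u\|_\te .
\end{equation}
By \eqref{eqplanch}, $\|Wu\|_\te^2\le(1+Ce^{C\te/h-r^2/2h})\|Wu\|^2$. With \eqref{eqoutside}, this proves (ii) for small $\te$.

\medskip\noindent{\bf Proof of (i).}
For a multi-index $\gamma$ of length $j\ge1$, we put
\[
u_\gamma(\rho)=e^{-\te G_0(\rho)/h}\,T\big((y-\tilde x(\rho))^\gamma u\big)(\rho)=h^j\p^\gamma F(0).
\]
We use Cauchy's formula on the torus $|\zeta_1|=\dots=|\zeta_n|=\sqrt{jh}$. With \eqref{eqF} and Minkowski's inequality in $\rho$, it gives
\begin{equation}\label{eqmono}
\|u_\gamma\|\le\big(e^n\sqrt{jh}\big)^j\|u\|_\te .
\end{equation}
For $j=1$ the same argument gives $\|\jx^lu_\gamma\|\le Ch^{1/2}\|\jx^l\TT u\|$ for each $l$. In that case an integration by parts shows that $\TT((hD)^\gamma u)=\tilde\xi^\gamma\TT u-iu_\gamma$. Using this once or twice, we obtain (i) for $Q=(hD)^\gamma$, $|\gamma|\le2$. It remains to prove, for a coefficient $f$, that
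\begin{equation}\label{eqmult}
\|\TT(fu)-f(\tilde x)\TT u\|\le Ch^{1/2}\|u\|_\te .
\end{equation}

For $x\notin L_r$ we have $\tilde x=x$ and $G_0=0$. We apply \eqref{eqplanch} to $(f-f(x))u$ and use the Lipschitz bound. The contribution of these $x$ to the square of the norm is at most
\[
Ch\|u\|^2_{L^2(\R^n\setminus L_{r/2})}+Ce^{-r^2/8h}\|u\|^2\le Ch\|u\|_\te^2 .
\]

For $x\in L_r$ we expand $f(y)$ at $\tilde x$, keeping the terms of degree less than $j_0=\lfloor c/h\rfloor$. The Taylor coefficients are $O(C^{|\gamma|})$. If $c$ is small, \eqref{eqmono} shows that the terms with $1\le|\gamma|<j_0$ contribute $O(h^{1/2})\|u\|_\te$. Since $f$ is bounded on $\R^n$, the remainder is at most $(C|y-\tilde x|)^{j_0}$ for all real $y$. For small $c$ and $\te$,
\[
(C|y-\tilde x|)^{j_0}e^{-(x-y)^2/4h}\le\big(C'(\te+\sqrt c\,)\big)^{j_0}\le e^{-j_0}.
\]
We estimate the remainder by the Cauchy-Schwarz inequality on the compact set $\supp G_0$, and by \eqref{eqplanch} outside this set, where $\tilde x=x$. Its contribution is $O(h^{-n/2}e^{(C\te-c)/h})\|u\|_\te$. This is exponentially small once $\te$ is small compared with $c$. Thus \eqref{eqmult} holds, and the lemma is proved.\hfill$\square$

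\end{document}
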